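# Perfect Set Theorems for Relations with $I$-small Sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drucker proved that a universally Baire equivalence relation whose classes lie in a proper $\sigma$-ideal has perfectly many classes. We determine how far transitivity can be relaxed. In $ZFC$ it can be replaced by the absence of an uncountable half graph. Finite VC-dimension suffices for Borel relations, where we obtain a dichotomy extending Silver's, and for all universally Baire relations under large cardinals, but not for analytic relations in $L$. Symmetry alone does not suffice, even for $G_\delta$ relations. We also refute a conjecture of Drucker on $\mathbf{\Sigma}^1_2$ equivalence relations, and show that Borel canonization, as proposed by Kanovei, Sabok and Zapletal, fails in $L$.

## 1. Introduction

The *sections* of a relation $A\subseteq Y\times X$ between Polish spaces are the sets $A_y=\{x:(y,x)\in A\}$. When $Y=X^k$, a set $K\subseteq X$ is *free* for $A$ if $x_k\notin A_{(x_0,\dots,x_{k-1})}$ for all distinct $x_0,\dots,x_k\in K$. For an equivalence relation, a free set is a set of pairwise inequivalent points.

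**Theorem 1.1** (Mycielski). *A relation on $2^\omega$ with the Baire property and meager sections has a perfect free set. So does a measurable relation with null sections.*

Members of a $\sigma$-ideal $I$ are called *$I$-small*, and other sets *$I$-positive*. The ideal is *proper* if the poset $\mathbb P_I$ of $I$-positive Borel sets is proper. For equivalence relations, Theorem 1.1 extends to all such ideals:

**Theorem 1.2** (Drucker [D1]). *If $I$ is proper, every universally Baire equivalence relation with $I$-small classes has a perfect free set.*

Theorem 1.1 does not assume transitivity, which suggests:

**Problem 1.3.** Let $I$ be proper. Which universally Baire relations with $I$-small sections have a perfect free set? Do all the symmetric ones?

Some assumption is needed. The sets $A_y=\{x\in\omega^\omega: y\not<^*x\}$ are small for the Hechler ideal, and no pair is free for them.

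### 1.1. The results of this paper

**Definition 1.4.** A *ladder*, or half graph, of length $\gamma$ in $A\subseteq Y\times X$ is a sequence $\langle x_\alpha,y_\alpha:\alpha<\gamma\rangle$ such that $x_\alpha\in A_{y_\beta}\Leftrightarrow\alpha\le\beta$. A finite $F\subseteq X$ is *shattered* if each of its subsets has the form $F\cap A_y$. The *VC-dimension* of $A$ is the supremum of the sizes of shattered sets.

An equivalence relation has no ladder of length $2$, and has VC-dimension at most $1$. Theorem 1.2 is therefore a special case of the result of section 2:

**Theorem 1.5.** *Let $I$ be a proper $\sigma$-ideal on $X$. For $n\in\omega$, let $A^n\subseteq X^{k_n}\times X$ be universally Baire, with $I$-small sections and no ladder of length $\omega_1$. Then every $I$-positive Borel set has a perfect subset which is free for all the $A^n$.*

In section 3 we allow long ladders:

**Theorem 1.6.** *Let $I$ be a proper $\sigma$-ideal on $X$, and let $A\subseteq Y\times X$ have $I$-small sections and VC-dimension at most $d<\omega$. Assume one of the following:*

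- *(a) $A$ is Borel.*
- *(b) $A$ is analytic, and there is a Cohen real over $L[z]$ for every real $z$.*
- *(c) $A$ is universally Baire, and there is a proper class of Woodin cardinals.*

*Then every $I$-positive Borel set has a perfect subset $K$ such that $|K\cap A_y|\le d$ for all $y\in Y$. If $Y=X^k$, then $K$ can also be taken free.*

Section 4 shows that for Borel relations the bound $d$ needs no properness at all:

**Theorem 1.7.** *Let $A\subseteq Y\times X$ be Borel, of VC-dimension at most $d<\omega$, and let $Z\subseteq X$ be analytic. Exactly one of the following holds:*

1. *$Z$ is covered by countably many sections together with a countable set.*
2. *$Z$ has a perfect subset meeting every section in at most $d$ points.*

For $d=1$ this contains Silver's theorem for Borel equivalence relations. For $d=2$ it contains the theorem of [EKM] that an analytic plane set not covered by countably many lines has a perfect subset without three collinear points. The family of all sets of size at most $d$ shows that the bound is optimal.

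Section 5 gives the limits of these results.

**Theorem 1.8.** *Assume $\mathbb R\subseteq L[z]$ for some real $z$. There are a ccc $\sigma$-ideal $I$ and an analytic $A\subseteq X\times X$ whose sections are $I$-small and form a chain under inclusion, such that every countable set lies in a section and no pair is free. The symmetric relation $A\cap A^{-1}$ has VC-dimension at most $2$ and no perfect free set.*

**Theorem 1.9.** *There are a Polish space $X$, a proper $\sigma$-ideal $I$ on $X$, and a symmetric $G_\delta$ relation on $X$ with $I$-small sections and no perfect free set.*

Theorem 1.9 answers the second question of Problem 1.3 in $ZFC$. The first is answered for every class of binary relations defined by omitting a finite $0$-$1$ matrix as a pattern of incidences. If the rows of the matrix form a chain, it occurs in every infinite ladder, and Theorem 1.5 applies in $ZFC$. If they do not, the relation $A$ of Theorem 1.8 omits it, so the answer is negative in $L$. Omitting any matrix bounds the VC-dimension, so the answer is always positive for Borel relations, or under large cardinals. We do not know whether the Cohen reals in Theorem 1.6(b) can be replaced by a weaker hypothesis.

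### 1.2. Two problems on equivalence relations

In [D2], Drucker showed that Theorem 1.2 holds for the meager ideal and $\mathbf{\Sigma}^1_2$ equivalence relations exactly when there are Cohen reals over every $L[z]$. He conjectured [D2, Problem 1.25] that for the countable ideal it is enough that no $L[z]$ contains all the reals. Section 6 refutes this:

**Theorem 1.10.** *After adding $\aleph_1$ random reals to $L$, there is a $\Sigma^1_2$ equivalence relation with countable classes and no perfect free set.*

The motivation for [D1] was a question from [KSZ]: if $I$ is proper, is every analytic equivalence relation with Borel classes Borel on some $I$-positive Borel set? The answer is positive if there is a measurable cardinal [Ch, D3]. The analogous statement for analytic plane sets with Borel sections fails in $L$ [D3]. We transfer that failure to equivalence relations:

**Theorem 1.11.** *Assume that for some real $z$ the Cohen reals over $L[z]$ are not comeager, as happens in $L$. Then some analytic equivalence relation with Borel classes is not Borel on any nonmeager Borel set.*

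### 1.3. Preliminaries

Polish spaces are nonempty, a perfect set is a copy of $2^\omega$, and $\sigma$-ideals contain all singletons. The generic point added by $\mathbb P_I$ is $x_{gen}$. By $M$ we always mean a countable elementary submodel of a large $H_\theta$ containing the objects under discussion. We identify $M$ with its transitive collapse when forcing over it. Classical results are quoted from [Ke]. We also use the following facts.

**(P1)** [FMW] Universally Baire sets have the Baire property, form a $\sigma$-algebra closed under continuous preimages, and include the analytic sets. If $A\in M$ is universally Baire and $G$ is $M$-generic, membership in $A$ is absolute between $M[G]$ and $V$.

**(P2)** [Za] If $I$ is proper and $B\in\mathbb P_I\cap M$, the set of $M$-generic points of $B$ is $I$-positive.

**(P3)** For a poset $Q\in M$, let $T(Q)$ be the set of decreasing sequences in $Q\cap M$ that generate $M$-generic filters. It is a Polish subspace of $(Q\cap M)^\omega$. If $\sigma\in M$ names a point of a Polish space, the evaluation $t\mapsto\sigma[t]$ is continuous. Comeagerly many $t$ are generic over any given countable model extending $M$, and the mutually generic $n$-tuples are comeager in $T(Q)^n$.

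**(P4)** (Woodin; see [La].) If there is a proper class of Woodin cardinals, projections of universally Baire sets are universally Baire. Moreover, $(H_{\omega_1},\in,A)\prec(H_{\omega_1},\in,A)^{V[G]}$ for every universally Baire $A$ and every generic extension $V[G]$.

**(P5)** (Almost disjoint coding [MS].) Let $\mathcal D$ be an almost disjoint family, no finitely many members of which cover a cofinite set, and let $\mathcal D_0\subseteq\mathcal D$. Force with pairs $(s,F)\in2^{<\omega}\times[\mathcal D_0]^{<\omega}$, where an extension may not put new $1$'s in $\bigcup F$. This poset is $\sigma$-centered. It adds a new $w\subseteq\omega$ such that, for $a\in\mathcal D$, the set $w\cap a$ is finite exactly when $a\in\mathcal D_0$. A condition $(s,F)$ is in the generic filter exactly when $w$ extends $s$ and $w\cap\bigcup F\subseteq|s|$.

## 2. Universally Baire Relations without Long Ladders

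We prove Theorem 1.5 by adapting the product forcing argument of Foreman and Magidor [FM] that is used in [D1].

**Definition 2.1.** Let $A\subseteq Y\times X$ be universally Baire, and let $\tau$ be a $P$-name for a point of $X$ outside $V$. Then $\tau$ *escapes* $A$ if $Q\times P\Vdash\tau\notin A_\sigma$ for every poset $Q$ and every $Q$-name $\sigma$ for a point of $Y$.

A related notion, which does not insist on mutual genericity, is the universal pseudo-genericity of [Sc].

**Lemma 2.2.** *Let $Z\subseteq X$ be analytic, and let $\tau\in M$ be a $P$-name for a point of $Z$ outside $V$. There is a perfect $K\subseteq Z$ such that, for every universally Baire $A\subseteq Y\times X$ in $M$ which $\tau$ escapes:*

1. *If $Y=X^k$, then $K$ is free for $A$.*
2. *If $A$ has VC-dimension at most $d$, and either $A$ is analytic or there is a proper class of Woodin cardinals, then $|K\cap A_y|\le d$ for all $y$.*

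*Proof.* Mutually generic filters give distinct values to $\tau$. In particular, $T(P)$ has no isolated points. By (P3) and the Kuratowski–Mycielski theorem [Ke, 19.1], there is a perfect $K_0\subseteq T(P)$ any finitely many distinct members of which are mutually generic. Let $K=\{\tau[t]:t\in K_0\}$. Clause (1) follows from (P1) and Definition 2.1 with $Q=P^k$.

For (2), let
$$D=\{(x_0,\dots,x_d):\exists y\ \forall i\le d\ \ x_i\in A_y\}.$$
Under either hypothesis, $D$ is universally Baire and keeps this description in generic extensions. So it suffices to show that $P^{d+1}$ forces $(\tau_0,\dots,\tau_d)\notin D$, where $\tau_i$ is the copy of $\tau$ in coordinate $i$.

Otherwise $M$ contains a condition $(p_0,\dots,p_d)$ and a name $\sigma$ such that the condition forces $\tau_i\in A_\sigma$ for all $i$. Take $2d+2$ mutually $M$-generic filters $G_i,G_i'$ with $p_i\in G_i\cap G'_i$. For $u\subseteq\{0,\dots,d\}$, let $y_u$ be the value of $\sigma$ obtained by using $G_i$ for $i\in u$ and $G'_i$ for $i\notin u$.

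If $i\in u$, then $\tau[G_i]\in A_{y_u}$ by the choice of $\sigma$. If $i\notin u$, then $G_i$ is generic over the filters that produce $y_u$, so $\tau[G_i]\notin A_{y_u}$ because $\tau$ escapes $A$. Thus $d+1$ points are shattered, a contradiction. ∎

For a Polish space $T$ and a continuous $f:T\to Y$, put
$$A[f]=\{x: x\in A_{f(t)}\text{ for comeagerly many }t\in T\}.$$

**Lemma 2.3.** *Let $I$ be proper and $A$ universally Baire. If $x_{gen}$ does not escape $A$, then some $A[f]$ is $I$-positive.*

*Proof.* Restricting $Q$ below a condition, we obtain $Q$, $\sigma$ and $B\in\mathbb P_I$ with $(1_Q,B)\Vdash x_{gen}\in A_\sigma$. Take $M$ containing them, and define $f$ on $T(Q)$ by $f(t)=\sigma[t]$. If $x\in B$ is $M$-generic, comeagerly many $t$ are generic over $M[x]$. For these $t$, the product lemma and (P1) give $x\in A_{f(t)}$. Now apply (P2). ∎

*Proof (of Theorem 1.5).* We show that $x_{gen}$ escapes each $A=A^n$. Lemma 2.2(1), applied below the given Borel set, then finishes the proof.

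Otherwise some $A[f]$ is $I$-positive. By the Baire category theorem, every countable subset of $A[f]$ lies in a section. For $\alpha<\omega_1$, recursively choose
$$x_\alpha\in A[f]\setminus\bigcup_{\beta<\alpha}A_{y_\beta},$$
and then $y_\alpha$ with $\{x_\beta:\beta\le\alpha\}\subseteq A_{y_\alpha}$. This is a ladder of length $\omega_1$. ∎

## 3. Relations of Finite VC-dimension with $I$-small Sections

To prove Theorem 1.6, we show that each $A[f]$ is covered by countably many sections.

**Lemma 3.1.** *Let $S$ be Polish, and let all sections of $D\subseteq S\times S$ be comeager. Suppose that $D$ has the Baire property, or that $D$ is $\mathbf{\Sigma}^1_2$ and there is a Cohen real over every $L[z]$. Then $D$ is comeager.*

*Proof.* The first case is the Kuratowski–Ulam theorem. In the second, let $z$ code $S$ and $D$, and force with pairs of nonempty basic open subsets of $S$.

Suppose $(U,U')$ forces over $L[z]$ that the generic pair is outside $D$. Choose $s\in U$ generic over $L[z]$, a code $c$ for a dense $G_\delta$ subset of $D_s$, and $t\in U'$ generic over $L[z,s,c]$. Then $(s,t)\in D$ holds in $V$ and fails in $L[z,s,t]$, contradicting Shoenfield's theorem.

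So the generic pair is forced into $D$ over $L[z]$. Since $\mathbf{\Sigma}^1_2$ statements are upward absolute, the same is forced over $V$, and every $M$-generic pair lies in $D$. ∎

**Lemma 3.2.** *Let $A$ have VC-dimension at most $d$, and assume (a), (b) or (c) of Theorem 1.6. Then each $A[f]$ is covered by countably many sections.*

*Proof.* Suppose $f:T\to Y$ is a counterexample. Define $D\subseteq T^\omega\times T^\omega$ by
$$(\vec s,\vec t\,)\in D\iff\exists x\ \forall n\ \big(x\notin A_{f(s_n)}\wedge x\in A_{f(t_n)}\big).$$
Given $\vec s$, there is $x\in A[f]\setminus\bigcup_nA_{f(s_n)}$, and this $x$ is a witness for comeagerly many $\vec t$. In the three cases, $D$ is respectively analytic, $\mathbf{\Sigma}^1_2$ and universally Baire. By Lemma 3.1 it is comeager.

For finite $e\subseteq\omega$, let $h_e$ be the homeomorphism that exchanges $s_n$ and $t_n$ for $n\in e$. Choose $(\vec s,\vec t\,)$ with $h_e(\vec s,\vec t\,)\in D$ for every $e$, and let $x_e$ be corresponding witnesses. Then
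$$x_e\in A_{f(s_n)}\iff n\in e.$$
List the subsets of $\{0,\dots,d\}$ as $u_n$, $n<2^{d+1}$, and put $e_i=\{n:i\in u_n\}$. The points $x_{e_0},\dots,x_{e_d}$ are shattered, a contradiction. ∎

*Proof (of Theorem 1.6).* By Lemma 3.2, every $A[f]$ is $I$-small. By Lemma 2.3, $x_{gen}$ escapes $A$. Apply Lemma 2.2 below the given Borel set. ∎

**Remark 3.3.** Suppose there are Cohen reals over every $L[z]$. Applying Lemma 3.1 to the complement, we see that any $\mathbf{\Pi}^1_2$ relation on $2^\omega$ with meager sections is meager, and so has a perfect free set. This removes the assumption of Borel classes from [D1, Theorem 4.1].

## 4. Borel Relations of Finite VC-dimension

For Theorem 1.7 we replace properness by a counting argument. The idea of counting along a Borel code is Stern's [St]. A *pair* will mean a poset $Q\in V$ together with a $Q$-name $\sigma\in V$ for a point of $Y$.

**Lemma 4.1.** *Let $A\subseteq Y\times X$ be Borel. There is a set $\Sigma$ of pairs such that for every pair $(Q,\sigma)$, some $(Q',\sigma')\in\Sigma$ satisfies the following in every generic extension $W$:*
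$$\forall x\in X\ \ \big(\Vdash_Qx\in A_\sigma\iff\ \Vdash_{Q'}x\in A_{\sigma'}\big).$$

*Proof.* The Borel sets are generated from basic open rectangles by the operation $\bigcap_n\neg A^n$. By recursion on such a code, define in $V$ an invariant $t_A(Q,q,\sigma)$ for $q\in Q$. If $A=U\times U'$, it is the truth value of $q\Vdash\sigma\in U$. If $A=\bigcap_n\neg A^n$, let
$$t_A(Q,q,\sigma)=\big\langle\{t_{A^n}(Q,q',\sigma):q'\le q\}:n\in\omega\big\rangle.$$
By induction, the values of $t_A$ form a set.

Also by induction, for fixed $W$ and $x\in W$, the invariant determines whether $q\Vdash x\in A_\sigma$ holds in $W$. For rectangles, the statement $q\Vdash\sigma\in U$ is absolute between $V$ and $W$. At the inductive step, $q\Vdash x\in A_\sigma$ holds exactly when there are no $n$ and $q'\le q$ with $q'\Vdash x\in A^n_\sigma$.

Let $\Sigma$ contain one pair for each value of $t_A(Q,1_Q,\sigma)$. ∎

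*Proof (of Theorem 1.7).* The alternatives are clearly exclusive. Assume (2) fails. Let $W=V[G]$ be an extension by a collapse $P$ that makes the reals of $V$, the set $\Sigma$, and all posets occurring in $\Sigma$ countable.

Let $x\in Z^W\setminus V$. Choose a name $\tau$ for $x$ and $p_0\in G$ forcing $\tau\in Z\setminus V$. Since (2) fails, Lemma 2.2(2) shows that $\tau$ does not escape $A$ below any $p\le p_0$. Hence, for densely many $p\le p_0$, there is a pair with $(1_Q,p)\Vdash\tau\in A_\sigma$. One such $p$ lies in $G$, so $\Vdash_Qx\in A_\sigma$ holds in $W$. By Lemma 4.1 we may take $(Q,\sigma)\in\Sigma$.

Now work in $W$. For $(Q,\sigma)\in\Sigma$, fix a model $M$ and let $f(t)=\sigma[t]$ on $T(Q)$. As $Q$ is countable, $Q\subseteq M$. If $\Vdash_Qx\in A_\sigma$, then $x\in A_{f(t)}$ for every $t$ generic over a countable elementary submodel containing $M$ and $x$. So $x\in A[f]$.

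Having VC-dimension at most $d$ is a $\mathbf{\Pi}^1_1$ statement about $A$, so it holds in $W$. By Lemma 3.2, each of these countably many sets $A[f]$ is covered by countably many sections. Thus $W$ satisfies
$$\exists\langle x_n,y_n:n\in\omega\rangle\ \forall x\in Z\ \exists n\ (x=x_n\vee x\in A_{y_n}).$$
This statement is $\mathbf{\Sigma}^1_2$, so it holds in $V$ by Shoenfield's theorem. ∎

## 5. Relations with $I$-small Sections and No Perfect Free Set

In both counterexamples, the ideal comes from a forcing notion.

**Lemma 5.1.** *Let $P_0$ be a proper poset of size at most $\mathfrak c$, and let $\tau$ name a point of a Polish space $Z$. There is a proper $\sigma$-ideal $I$ on $Z\times2^\omega$ which does not contain the whole space, and contains $B\times2^\omega$ for every Borel $B$ with $\Vdash\tau\notin B$. If $P_0$ is ccc, so is $\mathbb P_I$.*

*Proof.* Fix a family $\langle a_p:p\in P_0\rangle$ as in (P5). Let $P$ be $P_0$ followed by the almost disjoint coding of $\{a_p:p\in\dot G\}$, and let $\dot w$ name the coding real. Then $P$ is proper, and it is ccc if $P_0$ is. Let $I$ be generated by the Borel sets $B$ with $\Vdash(\tau,\dot w)\notin B$. It contains the singletons because $\dot w$ is new.

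The conditions $(p,s,F)$ with $F\subseteq\{a_r:r\ge p\}$ are dense in $P$. Such a condition is in the generic filter exactly when $w\cap a_p$ is finite, $w$ extends $s$, and $w\cap\bigcup F\subseteq|s|$. This is a Borel property of $w$. Hence $B\mapsto\|(\tau,\dot w)\in B\|$ is a dense embedding of $\mathbb P_I$ into the completion of $P$. ∎

*Proof (of Theorem 1.8).* Let $X=2^\omega\times2^\omega$, and write $x=(x^0,x^1)$. Let $<_L$ be the canonical well-order of $X$ in $L[z]$, which has type $\omega_1$. View each $c\in2^\omega$ as coding a sequence $\langle c_n:n\in\omega\rangle$ in $X$ together with one more real. Since $<_L$ is a good $\Sigma^1_2(z)$ well-order, there is a coanalytic $H\subseteq X\times2^\omega$ with nonempty sections such that
$$(y,c)\in H\ \Rightarrow\ \{c_n:n\in\omega\}=\{y':y'\le_Ly\}.$$
Choose $c(y)\in H_y$ for each $y$.

Fix a Borel indexed almost disjoint family $\langle a_{y,n}:y\in X,\ n\in\omega\rangle$, and put
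$$F_x(y)=\{n:x^0\cap a_{y,n}\text{ is finite}\}.$$
Apply Lemma 5.1 to the almost disjoint coding of $\{a_{y,n}:n\in c(y)\}$. We get a ccc ideal $I$ on $X$ containing $\{x:F_x(y)\ne c(y)\}$ for every $y$. Define $A$ by
$$x\notin A_y\iff y<_Lx\ \text{ and }\ (y',F_x(y'))\in H\text{ for all }y'\le_Ly.$$
With $c=F_x(y)$, the right side says that $(y,c)\in H$, and that $c_n\ne x$ and $(c_n,F_x(c_n))\in H$ for all $n$. So $A$ is analytic.

Each $A_y$ is a countable union of $I$-small sets. The sections increase with $y$, and $A_y$ contains every $x\le_Ly$. Hence every countable set lies in a section, and no pair is free.

The sections of $A^{-1}$ also form a chain. Intersections of members of two chains cannot cut out all three pairs of a three-element set, so $A\cap A^{-1}$ has VC-dimension at most $2$. On a set free for $A\cap A^{-1}$, the order $<_L$ agrees with the complement of $A$. A well-order of a perfect set cannot have the Baire property, so no such set is perfect. ∎

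The rest of the section proves Theorem 1.9. We construct an $F_\sigma$ graph without perfect cliques to which a proper forcing adds a common neighbour of all the old vertices. Graphs with uncountable cliques but no perfect ones are studied in [Sh].

Let $C=2^\omega$. Fix a sequence $\langle n(i):i\in\omega\rangle$ taking every value in $\omega$ infinitely often. Let $Z=\prod_i\mathcal K(C^{n(i)+1})$, where $\mathcal K$ denotes the hyperspace of nonempty compact sets. The space $Z\times2^\omega$ is homeomorphic to $C$, and we identify the two. Thus each $x\in C$ determines compact sets $K_i(x)\subseteq C^{n(i)+1}$.

For $a=(a_0,\dots,a_n)\in C^{n+1}$ write $\hat a=a_n$, and for $S\subseteq C^{n+1}$ write $\hat S=\{\hat a:a\in S\}$. Define
$$x\,R_m\,y\iff\exists i\le m\ \big(y\in\hat K_i(x)\ \vee\ x\in\hat K_i(y)\big).$$
These relations are closed and symmetric, and they increase with $m$. A *clique* is a set any two distinct points of which are related by $R=\bigcup_mR_m$.

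**Definition 5.2.** An *$m$-grid at level $k\le n$* is a pair of disjoint sets $S,S'\subseteq C^{n+1}$ such that:

- all members of $S\cup S'$ agree on the coordinates below $k$;
- the map $a\mapsto a_k$ is injective on $S\cup S'$;
- $\hat a\,R_m\,\hat b$ for all $a\in S$ and $b\in S'$.

Its *size* is $\min(|S|,|S'|)$. A subset of $C^{n+1}$ is *sparse* if, for each $m$, it contains no $m$-grid of size $m+1$. It is *tame* if it contains no grid of uncountable size.

Let $\mathcal B_{m,k,l}$ be the family of compact sets containing an $m$-grid at level $k$ with $m+1$ points on each side, whose $k$-th coordinates are distinguished by their first $l$ digits. This family is closed in the hyperspace. So the set $Z_0\subseteq Z$ of sequences of sparse sets is $G_\delta$. Our space is
$$X=Z_0\times2^\omega\subseteq C.$$

**Claim 5.3.** *$X$ contains no perfect clique.*

*Proof.* Suppose $P\subseteq X$ is one. The pairs of distinct points of $P$ are covered by the closed sets $\{(x,y):y\in\hat K_i(x)\}$ and their inverses. By the Baire category theorem, there are $x\in P$ and $i$ such that $\hat K_i(x)$ contains a nonempty relatively open subset of $P$. Lifting this subset by a Borel section, we get a perfect $P'\subseteq K_i(x)$ which $a\mapsto\hat a$ maps injectively onto a clique.

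Let $k\le n(i)$ be maximal such that the members of some perfect $P''\subseteq P'$ agree below $k$. By maximality, $a\mapsto a_k$ is countable-to-one on $P''$. By the Baire category theorem again, there are $m$ and disjoint nonempty relatively open $U,U'\subseteq P''$ with $\hat U\times\hat U'\subseteq R_m$. Each of $U,U'$ has uncountably many $k$-th coordinates. So $K_i(x)$ contains an $m$-grid of size $m+1$, contrary to $x\in X$. ∎

The next claim is modelled on the Milner–Rado decomposition of ordinals [MR].

**Claim 5.4.** *Assume CH. Then $X$ is covered by countably many sets $\hat S$, with each $S$ a tame subset of some $C^{n+1}$.*

*Proof.* Let $\mathcal J$ be the family of sets that can be so covered. It contains the singletons and is closed under subsets and countable unions. We first show:

$(*)$ If $Y\subseteq C$ and $Y\notin\mathcal J$, there are $m$ and closed sets $P,P'$ with $P\times P'\subseteq R_m$ such that neither $Y\cap P$ nor $Y\cap P'$ is in $\mathcal J$.

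Suppose not. List the closed sets whose intersection with $Y$ is in $\mathcal J$ as $\langle J_\xi:\xi<\omega_1\rangle$. The sets
$$Y_\xi=(Y\cap J_\xi)\setminus\bigcup_{\eta<\xi}J_\eta$$
partition $Y$. Write $Y_\xi=\bigcup_i\hat S_{\xi,i}$, where $S_{\xi,i}\subseteq C^{n(i)+1}$ is tame and possibly empty. Choose distinct $r_\xi\in C$, and put
$$S_i=\bigcup_{\xi<\omega_1}\{r_\xi\}\times S_{\xi,i}\subseteq C^{n(i)+2}.$$

An uncountable grid in $S_i$ at a positive level would give one in a single $S_{\xi,i}$. Suppose $(S,S')$ is an uncountable $m$-grid in $S_i$ at level $0$. The closures $P,P'$ of $\hat S,\hat S'$ satisfy $P\times P'\subseteq R_m$, and each meets uncountably many $Y_\eta$. But one of them is some $J_\xi$, which misses $Y_\eta$ for all $\eta>\xi$. So every $S_i$ is tame, and $Y=\bigcup_i\hat S_i\in\mathcal J$. This proves $(*)$.

Now suppose $X\notin\mathcal J$, and write $X=\bigcap_lO_l$ with $O_l$ open. We build closed sets $P_s$, for $s\in2^{<\omega}$, with $X\cap P_s\notin\mathcal J$. Start with $P_\emptyset=C$. Given $P_s$, apply $(*)$ to $Y=X\cap P_s$.

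A set outside $\mathcal J$ has infinitely many points all of whose neighbourhoods meet it in a set outside $\mathcal J$. Choose such points for $Y\cap P$ and for $Y\cap P'$, distinct from each other. Take disjoint clopen neighbourhoods $U,U'\subseteq O_{|s|}$ of them, of diameter at most $2^{-|s|}$. Put $P_{s0}=P_s\cap P\cap U$ and $P_{s1}=P_s\cap P'\cap U'$.

This Cantor scheme yields a perfect clique in $X$, contradicting Claim 5.3. ∎

The forcing below resembles the usual posets for adding compact anticliques of closed graphs; see [AZ].

**Claim 5.5.** *Assume CH. There is a ccc poset $Q$, whose conditions are coded by reals, that adds $\langle K_i:i\in\omega\rangle\in Z_0$ with $X\cap V\subseteq\bigcup_i\hat K_i$.*

*Proof.* By Claim 5.4, choose nonempty tame sets $S_i\subseteq C^{n(i)+1}$ so that every point of $X$ lies in infinitely many $\hat S_i$. Let $\prec$ well-order $C$ in type $\omega_1$. For finite $F\subseteq S_i$, $a\in F$, $k\le n(i)$ and $m\in\omega$, put
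$$N(F,a,k,m)=\{b_k:\ b\in F,\ \ b{\restriction}k=a{\restriction}k,\ \ b_k\prec a_k,\ \ \hat b\,R_m\,\hat a\}.$$
Call $F$ *admissible* if $|N(F,a,k,m)|\le m$ for all $a,k,m$. Singletons are admissible. Admissible sets are sparse, since in an $m$-grid of size $m+1$ at level $k$, the point with the $\prec$-largest $k$-th coordinate violates the bound.

Let $Q_i$ consist of the pairs $(F,U)$ with $F\subseteq S_i$ nonempty and admissible and $U\supseteq F$ clopen. An extension enlarges $F$ and shrinks $U$. Let $Q$ be the finite support product of the $Q_i$. Let $K_i$ be the intersection of the sets $U$ in coordinate $i$ of the generic filter. It contains all the sets $F$ in that coordinate.

Each $\mathcal B_{m,k,l}$ is closed and contains no admissible set. So it contains no sufficiently small clopen neighbourhood of a given admissible set, nor any subset of such a neighbourhood. By density, $K_i$ is sparse. Given $y\in X$ and a condition, choose $i$ outside its support with $y\in\hat S_i$. Putting a suitable singleton in coordinate $i$ forces $y\in\hat K_i$.

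It remains to prove the ccc. Let $q^\xi$, $\xi<\omega_1$, be conditions. We may assume that they have the same support and the same clopen sets, and that their finite sets are enumerated as $F^\xi_i=\{a^{\xi,j}:j\in\Lambda_i\}$, with fixed disjoint index sets $\Lambda_i$. Let $m^*=2\sum_i|\Lambda_i|$. Thinning out further, we arrange:

1. Each coordinate $a_k^{\xi,j}$ is either *fixed*, meaning independent of $\xi$, or *moving*. All fixed values $\prec$-precede all moving values. If $\xi<\eta$, the moving values of $q^\xi$ precede those of $q^\eta$.
2. For $m<m^*$ and all $\xi,\eta,j,j'$, if $\hat a^{\xi,j}\,R_m\,\hat a^{\eta,j'}$ then $\hat a^{\xi,j}\,R_m\,\hat a^{\xi,j'}$.

For (1), make each coordinate constant or injective in $\xi$, and use that initial segments of $\prec$ are countable. For (2), choose basic neighbourhoods of the points $\hat a^{\xi,j}$ witnessing all failures of $R_m$, $m<m^*$, among them. Then make these neighbourhoods independent of $\xi$.

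Call $(j,j')\in\Lambda_i^2$, with $j=j'$ allowed, *critical* if for some $k$ the coordinates of $a^{\xi,j}$ and $a^{\xi,j'}$ below $k$ are fixed and equal, while both $k$-th coordinates are moving. Given a critical pair and uncountable $E,E'\subseteq\omega_1$, we can shrink $E,E'$ to uncountable sets so that
$$\neg\ \hat a^{\xi,j}\,R_{m^*}\,\hat a^{\eta,j'}\qquad(\dagger)$$
for all $\xi\in E$ and $\eta\in E'$.

To see this, delete countably many indices so that every open set containing some $\hat a^{\xi,j}$, $\xi\in E$, does so for uncountably many $\xi\in E$. Do the same for $E'$ and $j'$. Some remaining pair $(\xi,\eta)$ satisfies $(\dagger)$, since otherwise $S_i$ would contain an uncountable grid. As $R_{m^*}$ is closed, we can keep the indices whose points lie in suitable neighbourhoods of these two points.

Treating the critical pairs in turn, we find $\xi\ne\eta$ satisfying $(\dagger)$ for all of them. We show that each $F=F_i^\xi\cup F_i^\eta$ is admissible, so that $q^\xi$ and $q^\eta$ are compatible.

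For $m\ge m^*$ the bound is trivial. Let $m<m^*$. By symmetry, consider $a=a^{\xi,j}$, and suppose $b=a^{\eta,j'}$ contributes to $N(F,a,k,m)$. By (1), the coordinates of $a$ and $b$ below $k$ are fixed. If $b_k$ were moving, then $a_k\succ b_k$ would be moving too. Then $(j,j')$ would be critical, contrary to $(\dagger)$. Hence $b_k$ is fixed, and by (2) the point $a^{\xi,j'}$ contributes the same value. Therefore $N(F,a,k,m)=N(F_i^\xi,a,k,m)$, which has at most $m$ elements. ∎

*Proof (of Theorem 1.9).* Let $P_0=\mathrm{Col}(\omega_1,\mathfrak c)*\dot Q$. The first step is $\sigma$-closed and forces CH, and $\dot Q$ names the poset of Claim 5.5 in that extension. Then $P_0$ is proper. Since the first step adds no reals, $P_0$ has a dense subset of size $\mathfrak c$.

Apply Lemma 5.1 to the name for $\langle K_i:i\in\omega\rangle\in Z_0$. We get a proper ideal $I$ on $X$ containing
$$\Big\{x\in X:y\notin\bigcup_i\hat K_i(x)\Big\}$$
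for every $y\in X$. So the symmetric $G_\delta$ relation $\{(x,y)\in X^2:x\ne y\wedge\neg\,xRy\}$ has $I$-small sections. Its free sets are the cliques, and by Claim 5.3 none is perfect. ∎

**Remark 5.6.** One cannot replace $G_\delta$ by $F_\sigma$. A symmetric relation with $I$-small sections has an uncountable free set, by transfinite recursion. A $G_\delta$ set containing an uncountable square contains a perfect square [Sh].

## 6. Two Counterexamples for Equivalence Relations

*Proof (of Theorem 1.10).* We use the following standard facts about the extension of $L$ by the measure algebra on $2^{\omega_1}$ [BJ]. No $L[z]$ contains all the reals, and $\omega_1^L=\omega_1$. Every function in $\omega^\omega$ is dominated by one in $L$. The set $2^\omega\cap L$ has outer measure one. Finally, every real $x$ is the image of a random real over $L$ under a Borel map coded in $L$. So for some probability measure $\mu$ coded in $L$, the real $x$ avoids all $\mu$-null Borel sets coded in $L$.

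Let $\mu_\alpha$ and $f_\alpha$, for $\alpha<\omega_1$, list the Borel probability measures on $2^\omega$ and the Borel maps $2^\omega\to2^\omega$ coded in $L$, in the order of constructibility. Put $x\sim y$ if, for some $\alpha$:

- $f_\alpha(x)=y$ and $f_\alpha(y)=x$;
- some closed set coded in $L$, null for all $\mu_\beta$ with $\beta<\alpha$, contains $x$ and $y$.

This relation is symmetric. It is $\Sigma_1$ over $H_{\omega_1}$, hence $\Sigma^1_2$. If $x$ avoids the $\mu_\beta$-null sets coded in $L$, only $\alpha\le\beta$ can witness $x\sim y$. So $\sim$ generates a $\Sigma^1_2$ equivalence relation with countable classes.

Let $T\subseteq2^{<\omega}$ be a perfect tree. We find two distinct equivalent branches. By domination, there is an increasing sequence $\langle n_k\rangle\in L$, with $n_0=0$, such that each node of $T$ of length $n_k$ has at least $n_k+k+3$ extensions in $T$ of length $n_{k+1}$.

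For a random colouring $c:2^{<\omega}\to2$, the probability that one of these sets of extensions is monochromatic is at most $\sum_k2^{-k-2}=1/2$. So for some $c\in L$, none is. The continuous map given by $h(x)(k)=c(x{\restriction}n_{k+1})$ is coded in $L$ and maps $[T]$ onto $2^\omega$.

Identify the range of $h$ with the set of triples $(S,r,i)\in\mathcal P(2^{<\omega})\times2^\omega\times2$. Let $g(S,r,i)$ be the leftmost branch $x$ of $S$ with $h(x)=(S,r,i)$, or the zero sequence if there is none. Define
$$f(x)=g(S,r,1-i),\quad\text{where }h(x)=(S,r,i).$$
This Borel map is coded in $L$, so it is some $f_\alpha$.

The closed sets $N_r=\{x:\text{the middle entry of }h(x)\text{ is }r\}$ are pairwise disjoint. Hence for some $r\in L$, the set $N_r$ is null for all $\mu_\beta$ with $\beta<\alpha$. Then $g(T,r,0)$ and $g(T,r,1)$ are distinct branches of $T$ related by $\sim$. ∎

*Proof (of Theorem 1.11).* We start with a variant of the plane set of [D3]. For $\alpha<\omega_1$, let $N_\alpha$ be the union of the closed nowhere dense subsets of $2^\omega$ whose trees lie in $L_\alpha[z]$. Each $N_\alpha$ is meager. The set
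$$H=\{(x,w):w\in WO\ \wedge\ x\in N_{|w|+1}\setminus N_{|w|}\}$$
is coanalytic. Each of its sections is empty or consists of the codes of one ordinal, and so is Borel.

If $B'\subseteq2^\omega$ is Borel and nonmeager, then $H\cap(B'\times2^\omega)$ is not Borel. Otherwise the boundedness theorem would put $B'\cap\bigcup_\alpha N_\alpha$ inside a single $N_\gamma$. The set $\bigcup_\alpha N_\alpha$ is invariant under finite changes, so it would then be meager. But its complement is the set of Cohen reals over $L[z]$, which is not comeager.

Let $w\mapsto a_w\subseteq\omega$ continuously enumerate an almost disjoint family. Let $\Gamma_x$ be the subgroup of $(\mathcal P(\omega),\triangle)$ generated by the finite sets and the sets $a_w$ with $w\notin H_x$. The $a_w$ are linearly independent modulo finite sets, so
$$a_w\in\Gamma_x\iff w\notin H_x.$$
For the same reason, $\Gamma_x$ is a countable union of injective continuous images of Borel sets, and hence is Borel. Thus
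$$(x,u)\,E\,(x',u')\iff x=x'\ \wedge\ u\triangle u'\in\Gamma_x$$
defines an analytic equivalence relation on $2^\omega\times\mathcal P(\omega)$ with Borel classes.

Suppose $B$ is a nonmeager Borel set and $E\cap B^2$ is Borel. The set $B'=\{x:B_x\text{ is nonmeager}\}$ is Borel and nonmeager. For $x\in B'$ and any $w$, there is a finite $e$ such that $u\triangle e\triangle a_w\in B_x$ for nonmeagerly many $u\in B_x$. Hence, for $x\in B'$, we have $w\notin H_x$ exactly when, for some finite $e$, the set
$$\{u:((x,u),(x,u\triangle e\triangle a_w))\in E\cap B^2\}$$
is nonmeager. Category quantifiers preserve Borelness [Ke, 16.1]. So $H\cap(B'\times2^\omega)$ is Borel, a contradiction. ∎
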